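\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\leftline{Running head: {\bf Elliptic Representation by Power Series}}
\vskip 0.5cm
\centerline{\bf\Large A Power Series Proof of the Elliptic Representation}
\vskip 0.3cm
\centerline{\bf\Large Theorem for the Painlev\'e 6 Equation}
\vskip 0.8cm
AMS CLASSIFICATION: 34M55
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper gives a short proof of Guzzetti's local representation theorem \cite[Theorem 1]{G} for the sixth Painlev\'e equation
\begin{multline*}
y''={1\over 2}\left[{1\over y}+{1\over y-1}+{1\over y-x}\right](y')^2
-\left[{1\over x}+{1\over x-1}+{1\over y-x}\right]y'\\
+{y(y-1)(y-x)\over x^2(x-1)^2}
\left[\alpha+\beta{x\over y^2}+\gamma{x-1\over (y-1)^2}+\delta{x(x-1)\over (y-x)^2}\right].
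\qquad\hbox{(PVI)}
\end{multline*}
For all $\alpha,\beta,\gamma,\delta$, that theorem provides a two-parameter family of solutions near $x=0$, each written as the Weierstrass function of a convergent series. We prove the whole statement and deduce Theorems 2 and 3 of \cite{G} from it. The connection problem, which \cite{G} goes on to treat by isomonodromic deformations, is not considered here.

\vskip 0.2cm
Solutions of PVI branch only at the critical points $0,1,\infty$. Jimbo \cite{J} described a large class of them in sectors at these points. Convergent local expansions were constructed by Kimura \cite{K} and Takano \cite{T} from the Hamiltonian form. Shimomura \cite{S1} obtained them from a second order equation whose coefficients are holomorphic in $x$, $e^{-u}$, $xe^{u}$, and later from the Schlesinger equations \cite{S2}.

\vskip 0.2cm
The elliptic representation is due to R.~Fuchs \cite{F}. Write $F(x)$ for the hypergeometric function $F({1\over2},{1\over2},1;x)$, and let $\wp$ be the Weierstrass function with half-periods
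$$
\omega_1(x)={\pi\over2}F(x),\qquad \omega_2(x)={i\pi\over 2}F(1-x).
$$
The substitution
\be
y=\wp(z;\omega_1,\omega_2)+{1+x\over3}
\label{y}
\ee
turns PVI into a nonlinear perturbation of the hypergeometric equation of the periods. Guzzetti's theorem constructs solutions $z=\nu_1\omega_1+\nu_2\omega_2+v$ with $v$ small.

The proof in \cite{G} follows Shimomura's method, as does the later account in \cite[\S5.2]{G2}. It expands four $\wp$-functions in strips which depend on the unknown $v$, and passes to a system of integral equations along spirals. It then needs estimates on the spirals, a proof that the integrals are holomorphic, Lipschitz bounds and successive approximations. The form of the series is recovered at the end.

We replace these steps by the single inequality (\ref{key}). With the logarithm of the nome as independent variable, the equation for the perturbation takes the form
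$$
D^2w=G(Se^{w},Te^{-w}).
$$
Here $G$ is an explicit power series without constant term, and $D$ multiplies each monomial $S^jT^k$ by a number. No derivative of $w$ occurs on the right. Convergence therefore requires only that these numbers stay away from zero, and the hypothesis on $\nu_2$ gives this at once.

The ingredients have a history. The change of independent variable is that of Painlev\'e \cite{P} and Manin \cite{M}. A pair of small variables whose product is the time appears in \cite{S1} and \cite{G}. Power series in exponentials, controlled by Cauchy's majorants, go back to Poincar\'e. Majorants are applied to generalized power series solving algebraic equations in \cite{GG}, and to Painlev\'e tau functions in \cite{H}. Closest to our series is the ansatz used in \cite[Appendix D.1]{BDGT} to compute expansions when the equation has only one $\wp$-term. Our contribution is to combine these ideas into a direct proof of the general theorem.

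\subsection{Results}

\subsubsection{Local Representation}

Let $x$ vary on the universal covering of ${\bf C}\setminus\{0\}$. For $\nu_1,\nu_2\in{\bf C}$ put
$$
X=e^{i\pi\nu_1}\left({x\over16}\right)^{\nu_2},\qquad
Y=e^{-i\pi\nu_1}\left({x\over16}\right)^{1-\nu_2},\qquad\hbox{so that}\quad XY={x\over16},
$$
$$
{\cal D}(r;\nu_1,\nu_2)=\{|x|<r,\ |X|<r,\ |Y|<r\},\qquad {\cal D}_0(r)=\{|x|<r\}.
$$
When $\Im\nu_2\neq0$, the functions $\ln|X|$ and $\ln|Y|$ are real affine coordinates on the plane of $\ln x$. Hence ${\cal D}(r;\nu_1,\nu_2)$ is non-empty and connected. We consider series of the form
\be
v(x;\nu_1,\nu_2)=\sum_{n\geq1}a_nx^n+\sum_{n\geq0,\,m\geq1}b_{nm}x^nY^m+\sum_{n\geq0,\,m\geq1}c_{nm}x^nX^m .
\label{v}
\ee

\vskip 0.2cm\noindent
{\bf Theorem 1} (Guzzetti){\bf :} {\it Let $\alpha,\beta,\gamma,\delta$ and $\nu_1$ be arbitrary complex numbers.

{\bf I)} If $\Im\nu_2\neq0$, there are $r\in(0,1)$ and a series (\ref{v}), converging absolutely to a holomorphic function in ${\cal D}(r;\nu_1,\nu_2)$, such that
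$$
y(x)=\wp\bigl(\nu_1\omega_1+\nu_2\omega_2+v(x;\nu_1,\nu_2);\ \omega_1,\omega_2\bigr)+{1+x\over3}
$$
solves PVI. The coefficients $a_n,b_{nm},c_{nm}$ are rational in $\nu_2$ and independent of $\nu_1$. For some constant $M(\nu_2)$, throughout the domain,
\be
|v(x;\nu_1,\nu_2)|\leq M(\nu_2)\,\bigl(|x|+|X|+|Y|\bigr).
\label{bound}
\ee

{\bf II)} If $0<\nu_2<1$, the same holds in a domain ${\cal D}_0(r)$. If $1<\nu_2<2$, it holds in a domain ${\cal D}_0(r)$ for the parameters $(-\nu_1,2-\nu_2)$, and the resulting solution equals
$$
y(x)=\wp\bigl(\nu_1\omega_1+\nu_2\omega_2-v(x;-\nu_1,2-\nu_2);\ \omega_1,\omega_2\bigr)+{1+x\over3}.
$$}

\noindent
In the statement of \cite{G} the last minus sign is absorbed into the coefficients; compare Observation 2 there.

\subsubsection{Critical Behavior}

For $\Im\nu_2\neq0$, $x_0\in{\cal D}(r;\nu_1,\nu_2)$ and $0\leq{\cal V}\leq1$, consider the path
\be
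\arg x=\arg x_0+{\Re\nu_2-{\cal V}\over\Im\nu_2}\,\ln{|x|\over|x_0|},\qquad 0<|x|\leq|x_0|.
\label{path}
\ee
On it $|X|$ is proportional to $|x|^{\cal V}$ and $|Y|$ to $|x|^{1-{\cal V}}$, so it stays in the domain.

\vskip 0.2cm\noindent
{\bf Theorem 2:} {\it As $x\to0$ along (\ref{path}), the solution of Theorem 1 satisfies
\begin{align}
y&=-4X\bigl(1+O(|X|+|Y|)\bigr), &&0<{\cal V}<1,\label{c1}\\
y&=\sin^{-2}\Bigl({\pi\nu_1\over2}-{i\nu_2\over2}\ln{x\over16}+\sum_{m\geq1}c_{0m}X^m\Bigr)\bigl(1+O(x)\bigr), &&{\cal V}=0,\label{c2}\\
y&=x\sin^{2}\Bigl({\pi\nu_1\over2}+{i(1-\nu_2)\over2}\ln{x\over16}+\sum_{m\geq1}b_{0m}Y^m\Bigr)\bigl(1+O(x)\bigr), &&{\cal V}=1.\label{c3}
\end{align}
For $0<\nu_2<1$, formula (\ref{c1}) holds along any path to $0$. For $1<\nu_2<2$ it holds with $X,Y$ formed from $(-\nu_1,2-\nu_2)$.}

\vskip 0.2cm\noindent
In \cite{G} a summand $x/2$ accompanies $\sin^{-2}$ in (\ref{c2}). It can be absorbed in the error, because $\sin^{-2}$ is bounded away from zero on that path.

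\subsubsection{The Critical Points $x=1,\infty$}

At the other two points the half-periods are chosen as
$$
\omega_1^{(1)}(x)=i\omega_1(1-x),\quad \omega_2^{(1)}(x)=-i\omega_2(1-x),\qquad
\omega_j^{(\infty)}(x)=x^{-1/2}\omega_j(1/x).
$$
These are the continuations of the pairs $(\omega_2,\omega_1)$ and $(\omega_1+\omega_2,\omega_2)$ used in \cite{G}, the second through $\Im x<0$.

\vskip 0.2cm\noindent
{\bf Theorem 3:} {\it Theorem 1 holds at $x=1$, with half-periods $\omega_j^{(1)}$, if in the domains, the series and the bound one replaces $x,X,Y$ by
$$
1-x,\qquad e^{-i\pi\nu_1}\Bigl({1-x\over16}\Bigr)^{\nu_2},\qquad e^{i\pi\nu_1}\Bigl({1-x\over16}\Bigr)^{1-\nu_2}.
$$
It holds at $x=\infty$, with half-periods $\omega_j^{(\infty)}$, if one replaces them by
$$
{1\over x},\qquad e^{i\pi\nu_1}\Bigl({1\over16x}\Bigr)^{\nu_2},\qquad e^{-i\pi\nu_1}\Bigl({1\over16x}\Bigr)^{1-\nu_2};
$$
the series and the bound then refer to $x^{1/2}v$.}

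\vskip 0.2cm\noindent
Writing $16/x$ for $1/(16x)$, as in \cite{G}, only rescales the coefficients and changes $r$ and $M$.

\section{The Elliptic Representation}

We use three classical facts.

\vskip 0.1cm
(a) {\it Fuchs' equation} (\cite{F}; see also \cite[Theorem 1.1]{M} and the addition formulas in the proof of Theorem 1.4 there). The function (\ref{y}) takes the values $\infty,1,0,x$ exactly at $z\equiv0,\omega_1,\omega_2,\omega_1+\omega_2$ respectively, modulo periods. Put $p=x(1-x)$ and ${\cal L}z=(pz')'-z/4$. Wherever $z(x)$ is holomorphic and avoids these points, $y$ solves PVI if and only if
\be
4p\,{\cal L}z=\alpha\wp'(z)+\gamma\wp'(z+\omega_1)-\beta\wp'(z+\omega_2)+\bigl(\tfrac12-\delta\bigr)\wp'(z+\omega_1+\omega_2).
\label{fuchs}
\ee

(b) {\it The periods} \cite[\S\S19.4, 19.5]{DLMF}. One has ${\cal L}\omega_1={\cal L}\omega_2=0$, and
$$
t:=i\pi{\omega_2\over\omega_1}=\ln{x\over16}+g(x),
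$$
where $g$ is holomorphic near $0$ and $g(0)=0$. The nome is $q=e^t$.

(c) {\it The series of $\wp$, summed by rows} \cite[\S23.8]{DLMF}. Put
$$
\zeta={i\pi z\over\omega_1}={2iz\over F},\qquad P(s)={s\over(1-s)^2}.
$$
Then, with $C$ independent of $z$,
\be
\wp(z)=C-{4\over F^2}\sum_{n\in{\bf Z}}P(q^{2n}e^\zeta).
\label{wp}
\ee

We now rewrite (\ref{fuchs}) in the variables $t,\zeta$, as in \cite[Theorem 1.4]{M}. Since $F$ and $Ft$ both solve ${\cal L}z=0$, the Wronskian $pF^2t'$ is constant. Letting $x\to0$ shows that it equals $1$. Therefore
$$
{\cal L}(F\zeta)={1\over F}\bigl(pF^2\zeta'\bigr)'={1\over pF^3}\,{d^2\zeta\over dt^2}.
$$
Differentiation of (\ref{wp}) gives $\wp'(z)=-8iF^{-3}\sum_n\phi(q^{2n}e^\zeta)$, where
$$
\phi(s)=sP'(s)={s(1+s)\over(1-s)^3}=\sum_{m\geq1}m^2s^m\quad(|s|<1).
$$
Adding $\omega_1$ or $\omega_2$ to $z$ multiplies $e^\zeta$ by $-1$ or $q$. So (\ref{fuchs}) is
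\be
{d^2\zeta\over dt^2}=\sum_{n\in{\bf Z}}f_n(q^ne^\zeta),\qquad
f_n(s)=\begin{cases}4\alpha\,\phi(s)+4\gamma\,\phi(-s),& n\hbox{ even},\\
-4\beta\,\phi(s)+(2-4\delta)\,\phi(-s),& n\hbox{ odd}.\end{cases}
\label{manin}
\ee
Set $\xi=e^\zeta$ and $\eta=qe^{-\zeta}$, so that $q=\xi\eta$. The identity $\phi(1/s)=-\phi(s)$ folds the terms with $n<0$ onto the others, and the equation becomes
\be
{d^2\zeta\over dt^2}=G(\xi,\eta):=\sum_{n\geq0}\Bigl[f_n(\xi^{n+1}\eta^n)-f_{n+1}(\xi^n\eta^{n+1})\Bigr].
\label{main}
\ee

For a power series $h$ in two variables, with coefficients $h_{jk}$, let
$$
\|h\|_\rho=\sum_{j,k}|h_{jk}|\rho^{j+k}.
$$
This norm is submultiplicative. The series $G$ has no constant term. With $A=|\alpha|+|\beta|+|\gamma|+|{1\over2}-\delta|$ and $0<s\leq{1\over4}$,
\be
\|G\|_s\leq4A\sum_{n\geq0}\phi(s^{2n+1})\leq{4A\,\phi(s)\over1-s^2}={4As\over(1-s)^4}\leq13As.
\label{G}
\ee

\section{Proof of Theorem 1}

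{\bf Lemma:} {\it Let $D=\mu S\partial_S+\mu'T\partial_T$, and suppose that its eigenvalues $\lambda_{jk}=j\mu+k\mu'$ satisfy $|\lambda_{jk}|\geq\kappa>0$ for all integers $j,k\geq0$ with $j+k\geq1$. Let $G$ be a power series with $G(0,0)=0$ and $\|G\|_{e\rho}\leq\kappa^2$. Then
\be
D^2w=G(Se^w,Te^{-w})
\label{w}
\ee
has a unique formal power series solution $w(S,T)$ without constant term, and $\|w\|_\rho\leq1$. Each coefficient of $w$ is a polynomial over ${\bf Q}$ in finitely many of the $G_{jk}$ and $\lambda_{jk}^{-1}$.}

\vskip 0.2cm\noindent
{\it Proof:} The right side of (\ref{w}) is $\sum G_{jk}S^jT^ke^{(j-k)w}$, where $j+k\geq1$. Its terms of degree at most $n$ thus involve only the terms of $w$ of degree at most $n-1$. Let $[\,\cdot\,]_n$ denote truncation at total degree $n$, and put $w_n=[w]_n$. Then (\ref{w}) is equivalent to the recursion
$$
w_0=0,\qquad w_n=D^{-2}\Bigl[\sum G_{jk}S^jT^ke^{(j-k)w_{n-1}}\Bigr]_n ,
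$$
where $D^{-2}$ divides the coefficient of $S^jT^k$ by $\lambda_{jk}^2$. This determines $w$ and shows the form of its coefficients. If $\|w_{n-1}\|_\rho\leq1$, then
\be
\|w_n\|_\rho\leq\kappa^{-2}\sum|G_{jk}|\,\rho^{j+k}e^{|j-k|}\leq\kappa^{-2}\|G\|_{e\rho}\leq1.
\label{key}
\ee
By induction every truncation of $w$ has norm at most $1$, and hence so has $w$. \hfill$\Box$

\vskip 0.3cm\noindent
{\it The solution.} Assume that $\Im\nu_2\neq0$ or $0<\nu_2<1$. Take $(\mu,\mu')=(\nu_2,1-\nu_2)$, so that $\lambda_{jk}=k+(j-k)\nu_2$. In the first case $|\lambda_{jk}|\geq|\Im\nu_2|$ for $j\neq k$, while $\lambda_{kk}=k$. In the second case $\mu$ and $\mu'$ are positive. We may therefore take
$$
\kappa=\min\{1,|\Im\nu_2|\}\qquad\hbox{or}\qquad\kappa=\min\{\nu_2,1-\nu_2\}
$$
respectively. Put $\rho=\kappa^2/(36A+11)$. Then $e\rho<{1\over4}$, and (\ref{G}) gives $\|G\|_{e\rho}\leq\kappa^2$. By the Lemma, $w$ is holomorphic and satisfies (\ref{w}) for $|S|,|T|<\rho$, and there
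\be
|w(S,T)|\leq\rho^{-1}\max\{|S|,|T|\}.
\label{wb}
\ee

Now substitute
$$
S=e^{i\pi\nu_1+\nu_2t},\qquad T=e^{-i\pi\nu_1+(1-\nu_2)t},\qquad \zeta=i\pi\nu_1+\nu_2t+w(S,T).
$$
On functions of $(S,T)$ the derivative $d/dt$ acts as $D$. Also $\xi=Se^w$ and $\eta=Te^{-w}$. So (\ref{w}) says that $\zeta$ solves (\ref{main}) wherever $|S|,|T|<\rho$.

At such points $|\xi|,|\eta|<{1\over4}$, whence $|q|<|\xi|<1$. Thus $\xi$ is none of the numbers $\pm q^n$, and $z=\omega_1\zeta/(i\pi)$ avoids the four exceptional points of (a). Consequently (\ref{y}) solves PVI, with
$$
z=\nu_1\omega_1+\nu_2\omega_2+v,\qquad v={F(x)\over2i}\,w(S,T).
$$

\noindent
{\it The expansion.} By (b), $S=Xe^{\nu_2g(x)}$ and $T=Ye^{(1-\nu_2)g(x)}$. Hence $v=V(X,Y)$, where
$$
V(X,Y)={F(16XY)\over2i}\;w\Bigl(Xe^{\nu_2g(16XY)},\;Ye^{(1-\nu_2)g(16XY)}\Bigr).
$$
Regard $X,Y$ as independent variables. Choose $r\leq\rho/2$ so small that, for $|x|<16r^2$, the functions $F,g$ are holomorphic, $0<|F|\leq2$, and both exponentials have modulus at most $2$. Then $V$ is holomorphic in the bidisc $|X|,|Y|<r$. By (\ref{wb}) we have $|V|\leq(2/\rho)(|X|+|Y|)$, which gives (\ref{bound}).

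The Taylor series $\sum V_{jk}X^jY^k$ converges absolutely in the bidisc, and $V_{00}=0$. Substituting $XY=x/16$ in each monomial turns it into (\ref{v}), with
$$
a_n=16^{-n}V_{nn},\qquad b_{nm}=16^{-n}V_{n,n+m},\qquad c_{nm}=16^{-n}V_{n+m,n}.
$$
The coefficients of $w$ are rational in $\nu_2$ by the Lemma, and those of the two exponentials are polynomial in $\nu_2$. So the $V_{jk}$ are rational in $\nu_2$, and they do not involve $\nu_1$. This proves I).

\vskip 0.2cm\noindent
{\it Real $\nu_2$.} For $0<\nu_2<1$, the moduli $|X|$ and $|Y|$ are constant multiples of positive powers of $|x|$. Thus ${\cal D}(r;\nu_1,\nu_2)$ contains some ${\cal D}_0(r')$. For $1<\nu_2<2$, apply this to $(-\nu_1,2-\nu_2)$ and use $\wp(z)=\wp(2\omega_2-z)$. This proves II). \hfill$\Box$

\vskip 0.3cm\noindent
{\it Remark:} For $\Im\nu_2\neq0$, neither $\rho$ nor $M=2/\rho$ depends on $\Re\nu_2$. Since $g(x)=O(x)$, one can take $r=\min\{\rho/2,\;c(1+|\nu_2|)^{-1/2}\}$ with an absolute constant $c>0$. Under $\nu_2\mapsto\nu_2+2N$ this radius decreases like $|N|^{-1/2}$. The radius obtained in \cite{G} decreases like $N^{-2}$.

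\section{Proof of Theorem 2}

By (a), $y=\wp(z)-\wp(\omega_2)$. From (\ref{wp}) and $P(1/s)=P(s)$ we get
\begin{align*}
y&=-{4\over F^2}\sum_{n\geq0}\bigl[P(q^{2n}\xi)+P(q^{2n+1}\eta)-2P(q^{2n+1})\bigr]\\
&=-{4\xi\over F^2}\Bigl[{1\over(1-\xi)^2}+\eta^2-2\eta+O(q)\Bigr].
\end{align*}
Since $|\xi|,|\eta|<{1\over4}$ and $\xi\eta=q=O(x)$, it follows that, uniformly in the domain,
\be
y=-4\xi\left({1-\eta\over1-\xi}\right)^2\bigl(1+O(x)\bigr).
\label{unif}
\ee
Here $\xi=Xe^{2iv}(1+O(x))$ and $\eta=Ye^{-2iv}(1+O(x))$. If $X$ and $Y$ both tend to zero, (\ref{unif}) and (\ref{bound}) give (\ref{c1}). This covers $0<{\cal V}<1$ and real $\nu_2$.

In the two remaining cases, let $\theta$ be the argument of the sine in the formula to be proved.

If ${\cal V}=0$, then $Y=O(x)$ and $v=V(X,0)+O(x)$. So $\eta=O(x)$ and $\xi=e^{2i\theta}(1+O(x))$. Now (\ref{c2}) follows from (\ref{unif}) and $\sin^{-2}\theta=-4P(e^{2i\theta})$.

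If ${\cal V}=1$, then $X=O(x)$ and $v=V(0,Y)+O(x)$. So $\xi=O(x)$ and $\eta=e^{-2i\theta}(1+O(x))$. Writing $\xi=q/\eta$ in (\ref{unif}) gives $y=16q\sin^2\theta\,(1+O(x))$, which is (\ref{c3}). \hfill$\Box$

\section{Special Cases}

In two cases \cite{G} enlarges the domain of Theorem 1. The Lemma gives these versions too.

\vskip 0.2cm\noindent
{\bf First case: $\beta=1-2\delta=0$.} Only even $n$ occur in (\ref{manin}). With $\xi=e^\zeta$ and now $\eta=q^2e^{-\zeta}$, its right side is
$$
\sum_{n\geq0}\bigl[f_0(\xi^{n+1}\eta^n)-f_0(\xi^n\eta^{n+1})\bigr].
$$
This series satisfies (\ref{G}) with $2A$ in place of $A$. The Lemma applies with $(\mu,\mu')=(\nu_2,2-\nu_2)$ whenever $\Im\nu_2\neq0$ or $0<\nu_2<2$. Put $\tilde Y=e^{-i\pi\nu_1}(x/16)^{2-\nu_2}$. As before, we obtain a solution of (\ref{fuchs}) with
$$
v={F(x)\over2i}\,w\bigl(Xe^{\nu_2g(x)},\,\tilde Ye^{(2-\nu_2)g(x)}\bigr).
$$
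This is holomorphic in $(x,X,\tilde Y)$ near the origin and vanishes for $X=\tilde Y=0$. Regrouping its Taylor series by means of $X\tilde Y=(x/16)^2$ gives (\ref{v}) and (\ref{bound}), with $\tilde Y$ in place of $Y$ in the series, the bound and the domain. The value $\nu_2=1$ is now admitted.

\vskip 0.2cm\noindent
{\bf Second case: $\alpha=\gamma=0$.} Only odd $n$ occur in (\ref{manin}), so $\zeta+t$ satisfies an equation of the first kind. We apply the first case with $\nu_2+1$. The result is (\ref{v}) and (\ref{bound}) with $e^{i\pi\nu_1}(x/16)^{1+\nu_2}$ in place of $X$, for $\Im\nu_2\neq0$ or $-1<\nu_2<1$.

\vskip 0.2cm
In these larger domains $z$ may meet one of the exceptional points whose term is absent from (\ref{fuchs}). By (a), $y$ solves PVI wherever $y\neq0,1,x,\infty$.

\section{Points $x=1,\infty$ -- Proof of Theorem 3}

We use two standard symmetries of PVI \cite[\S3.1]{G2} and the homogeneity relation $\wp(cz;c\omega_1,c\omega_2)=c^{-2}\wp(z;\omega_1,\omega_2)$.

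If $\tilde y$ solves PVI with parameters $(\alpha,-\gamma,-\beta,\delta)$, then $y(x)=1-\tilde y(1-x)$ solves it with parameters $(\alpha,\beta,\gamma,\delta)$. Take $\tilde y$ from Theorem 1 with constants $(-\nu_1,\nu_2)$, and let $\tilde v$ be its series. Homogeneity with $c=-i$ gives
$$
y=\wp\bigl(\nu_1\omega_1^{(1)}+\nu_2\omega_2^{(1)}-i\tilde v(1-x);\ \omega_1^{(1)},\omega_2^{(1)}\bigr)+{1+x\over3}.
$$

If $\tilde y$ solves PVI with parameters $(\alpha,\beta,{1\over2}-\delta,{1\over2}-\gamma)$, then $y(x)=x\,\tilde y(1/x)$ solves it with parameters $(\alpha,\beta,\gamma,\delta)$. Take $\tilde y$ from Theorem 1 with constants $(\nu_1,\nu_2)$. Homogeneity with $c=x^{-1/2}$ gives
$$
y=\wp\bigl(\nu_1\omega_1^{(\infty)}+\nu_2\omega_2^{(\infty)}+x^{-1/2}\tilde v(1/x);\ \omega_1^{(\infty)},\omega_2^{(\infty)}\bigr)+{1+x\over3}.
$$
At both points the range $1<\nu_2<2$ is reduced to $0<\nu_2<1$ as in Section 3. \hfill$\Box$

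\begin{thebibliography}{99}

\bibitem{BDGT} G. Bonelli, F. Del Monte, P. Gavrylenko, A. Tanzini: ${\cal N}=2^*$ gauge theory, free fermions on the torus and Painlev\'e VI, arXiv:1901.10497.

\bibitem{F} R. Fuchs: \"Uber lineare homogene Differentialgleichungen zweiter Ordnung mit drei im Endlichen gelegenen wesentlich singul\"aren Stellen, Math. Ann. {\bf 63} (1907), 301--321.

\bibitem{GG} R. Gontsov, I. Goryuchkina: On the convergence of generalized power series satisfying an algebraic ODE, Asymptot. Anal. {\bf 93} (2015), 311--325.

\bibitem{G} D. Guzzetti: The elliptic representation of the general Painlev\'e 6 equation, arXiv:math/0108073.

\bibitem{G2} D. Guzzetti: A review on the sixth Painlev\'e equation, Constr. Approx. {\bf 41} (2015), 495--527; arXiv:1210.0311.

\bibitem{H} T. Hosoi: On formal series solutions to 4th-order quadratic homogeneous differential equations and their convergence, arXiv:2210.10450.

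\bibitem{J} M. Jimbo: Monodromy problem and the boundary condition for some Painlev\'e equations, Publ. RIMS {\bf 18} (1982), 1137--1161.

\bibitem{K} H. Kimura: The construction of a general solution of a Hamiltonian system with regular type singularity and its application to Painlev\'e equations, Ann. Mat. Pura Appl. {\bf 134} (1983), 363--392.

\bibitem{M} Yu. I. Manin: Sixth Painlev\'e equation, universal elliptic curve, and mirror of ${\bf P}^2$, Amer. Math. Soc. Transl. (2) {\bf 186} (1998), 131--151; arXiv:alg-geom/9605010.

\bibitem{DLMF} F. W. J. Olver et al. (eds.): NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{P} P. Painlev\'e: Sur les \'equations diff\'erentielles du second ordre \`a points critiques fixes, C. R. Acad. Sci. Paris {\bf 143} (1906), 1111--1117.

\bibitem{S1} S. Shimomura: A family of solutions of a nonlinear ordinary differential equation and its application to Painlev\'e equations (III), (V) and (VI), J. Math. Soc. Japan {\bf 39} (1987), 649--662.

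\bibitem{S2} S. Shimomura: The sixth Painlev\'e transcendents and the associated Schlesinger equation, Publ. RIMS {\bf 51} (2015), 417--463.

\bibitem{T} K. Takano: Reduction for Painlev\'e equations at the fixed singular points of the first kind, Funkcial. Ekvac. {\bf 29} (1986), 99--119.

\end{thebibliography}

\end{document}
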